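\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{settings}[theorem]{Settings}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{$F$-invariants of Fermat hypersurfaces and counting monomials by degree}
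\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Meng, whose inequality was conjectured by Watanabe and Yoshida: the Hilbert-Kunz multiplicity of the $n$-dimensional Fermat quadric in characteristic $p$ is at least its limit as $p\to\infty$, with equality exactly when $n\leq 3$. When a form of degree $d$ acts on $k[x_1,\ldots,x_N]/(x_1^q,\ldots,x_N^q)$, where $q$ is a power of $p$, the basis vectors of a Jordan block have distinct degrees modulo $dq$. We show that averaging the resulting monomial count gives both the inequality and its cases of equality, without computing the multiplicity in any fixed characteristic. The same count recovers Meng's results on the limit $F$-invariants of Fermat cubics and on the $F$-signature of a Fermat hypersurface of degree $d$ and dimension $d$.
\end{abstract}
\maketitle
\tableofcontents

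\section{Introduction}

\subsection{Two invariants in characteristic $p$}
Let $(R,\m)$ be a complete Noetherian local ring of characteristic $p$ with perfect residue field, and let $q=p^e$. Its Hilbert-Kunz multiplicity \cite{Mon83} and its $F$-signature \cite{HL02,Tuc12} are
$$e_{HK}(R)=\lim_{q\to\infty}\frac{l(R/\m^{[q]})}{q^{\dim R}},\qquad s(R)=\lim_{q\to\infty}\frac{a_e}{q^{\dim R}},$$
where $a_e$ is the largest rank of a free summand of $F^e_*R$. Both equal $1$ for a regular ring, and their distance from $1$ measures how singular $R$ is.

\subsection{The Watanabe-Yoshida conjecture and earlier proofs}
For $d\geq 2$ and $n\geq 0$, write
$$S_{p,n,d}=\F_p[[x_0,\ldots,x_n]]/(x_0^d+\ldots+x_n^d).$$
The quadrics in this family are expected to be the mildest singularities.

\begin{conjecture}[\cite{WY05}, Conjecture 4.2]
Let $p$ be odd.
\begin{enumerate}
\item Among formally unmixed non-regular local rings of characteristic $p$ and dimension $n$, the ring $S_{p,n,2}$ has the least Hilbert-Kunz multiplicity.
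\item $e_{HK}(S_{p,n,2})\geq\lim_{p\to\infty}e_{HK}(S_{p,n,2})$.
\end{enumerate}
\end{conjecture}

By Gessel and Monsky \cite{GM10}, the limit in (2) is $1$ plus the coefficient of $\alpha^n$ in $\sec\alpha+\tan\alpha$. Trivedi \cite{Tri} proved (2) when $p$ is large relative to $n$, using Hilbert-Kunz density functions. Meng \cite{Men25} proved it for all odd $p$ and determined when it is strict. His proof combines a Riemann-Stieltjes integral formula with Han's description of $l(k[u,v]/(u^a,v^b,(u+v)^c))$.

Later proofs start from an exact formula for $e_{HK}(S_{p,n,2})$, which comes from the Han-Monsky representation ring \cite{HM93}. Pak, Shapiro, Smirnov and Yoshida \cite{PSSY} wrote this formula in terms of Ehrhart polynomials, and Kahane \cite{Kah25} deduced (2) by studying their coefficients. Meng \cite{Men26} estimated a trigonometric form of the formula and showed that $e_{HK}(S_{p,n,2})$ decreases with $p$. The appendix of \cite{PSSY}, building on work of Cox-Steib and Redner, proves this again.

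\subsection{Main results}
The purpose of this paper is an elementary proof of Meng's theorem.

\begin{theoremA}[See Theorem \ref{thm:A}]
For every odd prime $p$ and every $n\geq0$,
$$e_{HK}(S_{p,n,2})\geq\lim_{p\to\infty}e_{HK}(S_{p,n,2}).$$
This is an equality for $n\leq3$ and a strict inequality for $n\geq4$.
\end{theoremA}

The proof uses only the graded Jordan normal form and the flatness of Frobenius on a polynomial ring. The existence of the limit is proved along the way. The argument also covers $p=2$ once the quadric is written in split form, a case first treated by Castillo-Rey \cite{CR25}. It does not give an exact formula or monotonicity in $p$.

The other two results of \cite{Men25} on Fermat hypersurfaces follow from the same method.

\begin{theoremB}[See Corollary \ref{cor:B}]
Put $\beta=\sqrt3\,\alpha/2$. For $|\alpha|<1$,
\begin{align*}
\sum_{n\geq0}\lim_{p\to\infty}e_{HK}(S_{p,n,3})\,\alpha^n&=\frac1{1-\alpha}+\frac{2\sqrt3\cos\beta}{\sqrt3-2\sin\beta},\\
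\sum_{n\geq0}\lim_{p\to\infty}s(S_{p,n,3})\,\alpha^n&=\frac1{1-\alpha}-\frac{\sqrt3}{\sqrt3-2\sin\beta}.
\end{align*}
\end{theoremB}

We obtain such formulas in every degree. For the Hilbert-Kunz multiplicity, the general degree was first handled by Castillo-Rey \cite{CR26}.

\begin{theoremC}[See Theorem \ref{thm:C}]
For every odd prime $p$ and every $d\geq3$,
$$s(S_{p,d,d})<\lim_{p\to\infty}s(S_{p,d,d})=\frac{1}{2^{d-1}(d-1)!}.$$
\end{theoremC}

The value of this limit and the first cases of strict inequality are due to Caminata, Shideler, Tucker and Zerman \cite{CSTZ}.

\subsection{Central estimate: a lower bound for the $h$-function}
Let $f$ be a nonzero form of degree $d$ in $N$ variables over a field $k$ of characteristic $p$. Its $h$-function is the continuous function with
$$h_f(a/q)=q^{-N}\,l\big(k[x_1,\ldots,x_N]/(x_1^q,\ldots,x_N^q,f^a)\big).$$
This is the function $\varphi_f$ of Monsky and Teixeira \cite{MT04}, and $1-h_f$ is the $F$-signature of pairs \cite{BST13}. Let $X_N$ be a sum of $N$ independent random variables, each uniform on $[-\frac12,\frac12]$, and put
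\begin{equation}\label{eq:w}
w_N(t)=\Prob\big(\operatorname{dist}(X_N,d\Z)\leq dt/2\big),\qquad t\geq0.
\end{equation}
This function depends on $N$ and $d$ but not on $p$.

\begin{theoremD}[See Theorems \ref{thm:lower} and \ref{thm:upper}]
We have $h_f\geq w_N$, and the two functions differ if $N>d$. If $f=x_1^d+\ldots+x_N^d$, then also $h_f(t)\leq w_N(t+\frac{N+1}{p})$.
\end{theoremD}

Here is the reason for the lower bound. Since $f^q\in(x_1^q,\ldots,x_N^q)$, the Jordan blocks of $f$ modulo this ideal have length at most $q$. So a block has at most $a$ basis vectors with degree in a given run of $da$ consecutive residues modulo $dq$. Hence $q^Nh_f(a/q)$ is at least the number of monomials with degree in that run. If the run is placed at random in the right way, the expected number of such monomials is exactly $q^Nw_N(a/q)$. When $N>d$ the run moves far enough to miss part of a block, and this is the source of the threshold $n\geq4$ in Theorem A.

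Several ingredients are not new. The use of Jordan blocks is due to Han and Monsky \cite{HM93}, and the graded version is studied in \cite{KMRR}. Buchweitz and Chen \cite{BC97} bounded Hilbert-Kunz functions from below by counting monomials of given degrees, without reducing the degrees modulo $dq$. Periodic sums of such counts appear for $q=p$ in \cite{GM10}. The convergence of $h_f$ for diagonal $f$ is in \cite{CSTZ}. The plan of comparing $h_f$ with its limit, and of reducing to an integral of the $h$-function in two fewer variables, is Meng's \cite{Men25}. What appears to be new is that the periodic count is a lower bound for every $q$ and every form, together with the averaging that turns it into a sharp comparison.

\subsection{Outline}
Section \ref{sec:objects} contains two lemmas on graded Jordan blocks. In Section \ref{sec:h} we prove Theorem D, and in Section \ref{sec:WY} we deduce Theorem A. Sections \ref{sec:degree} and \ref{sec:series} prove Theorems C and B respectively, and are not needed for Theorem A.

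\section{Graded $k$-objects}\label{sec:objects}
In this section we set up the language of blocks and prove the two facts about them that we need.

\subsection{Settings}
\begin{settings}
Fix a field $k$ of characteristic $p$, an integer $d\geq2$, and $q=p^e$ with $e\geq1$. A \textbf{graded $k$-object} is a finite-dimensional $\frac12\Z$-graded $k[T]$-module $M$ with $\deg T=d$ and $T^qM=0$. On a tensor product over $k$, we let $T$ act as $T\otimes1+1\otimes T$. Then $T^q$ again acts as zero.

For $1\leq L\leq q$, the \textbf{block} $\delta_L(c)$ of \textbf{length} $L$ and \textbf{center} $c$ is $k[T]/(T^L)$, graded so that $T^i$ has degree $c+d(i-\frac{L-1}2)$. It is called \textbf{free} if $L=q$. We write $\delta_L=\delta_L(0)$ and $\delta_0=0$.
\end{settings}

By the graded Jordan normal form, every graded $k$-object is a direct sum of blocks, and these are unique up to isomorphism and order.

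\begin{definition}
Let $f\in k[x_1,\ldots,x_N]$ be a nonzero form of degree $d$. Then $M_q(f)$ is the graded $k$-object $k[x_1,\ldots,x_N]/(x_1^q,\ldots,x_N^q)$, on which $T$ acts as $f$, with the shifted grading
$$\deg x_1^{b_1}\cdots x_N^{b_N}=\sum_{i=1}^N\Big(b_i-\frac{q-1}2\Big).$$
\end{definition}

If $f$ and $g$ are forms in disjoint sets of variables, then $M_q(f+g)=M_q(f)\otimes M_q(g)$.

\begin{example}\label{ex:blocks}
\begin{enumerate}
\item The blocks of $M_q(x^d)$ are spanned by the powers of $x$ with exponent in a fixed class modulo $d$. In each block the least exponent lies in $[0,d-1]$ and the greatest lies in $[q-d,q-1]$. So every center $c$ satisfies $|c|\leq\frac{d-1}2$.
\item For $d=2$, the blocks of $M_q(uv)$ are generated by $1$ and by $u^j,v^j$ for $0<j<q$. The block generated by $u^j$ has length $q-j$ and runs from degree $j-(q-1)$ to degree $(q-1)-j$. So
$$M_q(uv)\cong\delta_q\oplus\bigoplus_{L=1}^{q-1}\delta_L^{\oplus2}.$$
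\end{enumerate}
\end{example}

\subsection{Degrees modulo $dq$}
\begin{definition}
For $y\in\R$ and an integer $a\geq0$, the \textbf{window} $W(y,a)$ is the set
$$W(y,a)=\big[y-\tfrac{da}2,\ y+\tfrac{da}2\big)+dq\Z.$$
For a graded $k$-object $M$, put $\nu_M(y,a)=\sum_{j\in W(y,a)}\dim_kM_j$.
\end{definition}

\begin{lemma}\label{lem:window}
Let $B=\delta_L(c)$.
\begin{enumerate}
\item $\nu_B(y,a)\leq\min\{L,a\}=\dim_kB/T^aB$.
\item Equality holds in (1) if $B$ is free or if $|y-c|<d/2$.
\item If $B$ is not free, then for every $y$ at least one of $\nu_B(y,L)$ and $\nu_B(y+d,L)$ is less than $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degrees of $B$ are $L$ consecutive terms of an arithmetic progression of difference $d$. Modulo $dq$ this progression is a cycle of $q$ points. The degrees of $B$ form an arc of $L$ points of the cycle, and $W(y,a)$ cuts out an arc of $\min\{a,q\}$ points. The number $\nu_B(y,a)$ is the size of the intersection of the two arcs. This gives (1) and the free case of (2).

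If $|y-c|<d/2$, then the arc of $B$ is the one cut out by $W(y,L)$. Windows with the same $y$ are nested, so (2) follows.

Replacing $y$ by $y+d$ rotates the arc of the window by one step. An arc of $L$ points with $0<L<q$ is moved by this rotation, which gives (3).
\end{proof}

\subsection{Tensor products when $q=p$}
The next lemma is a weak form of the classical Clebsch-Gordan rule in characteristic $p$; compare \cite{Gre62} and \cite[Theorem 2.5]{HM93}. We include the proof.

\begin{lemma}\label{lem:tensor}
Let $q=p$. Every non-free block of $\delta_{L_1}(c_1)\otimes\cdots\otimes\delta_{L_N}(c_N)$ has center $c_1+\ldots+c_N$.
\end{lemma}
\begin{proof}
After shifting degrees we may assume that all $c_i=0$. Identify $\delta_2\otimes\delta_L$ with $k[u,v]/(u^2,v^L)$, where $T=u+v$, the variables have degree $d$, and $1$ sits in degree $-dL/2$. For $L=p$ this is $k[u,T]/(u^2,T^p)$, a sum of free blocks. For $L<p$, put $z=(L-1)u-v$. Then
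$$T^{j+1}\cdot1=v^{j+1}+(j+1)uv^j,\qquad T^jz=-v^{j+1}+(L-1-j)uv^j.$$
The sum of these two elements is $Luv^j$, and $L\neq0$ in $k$. So $1$ and $z$ generate the module over $k[T]$. They are killed by $T^{L+1}$ and $T^{L-1}$ respectively. Comparing dimensions and degrees gives
$$\delta_2\otimes\delta_L\cong\delta_{L+1}\oplus\delta_{L-1}\qquad(1\leq L<p).$$
By induction, every non-free block of a tensor power of $\delta_2$ has center $0$, and $\delta_L$ is a direct summand of $\delta_2^{\otimes(L-1)}$ for $1\leq L\leq p$. Thus $\delta_{L_1}\otimes\cdots\otimes\delta_{L_N}$ is a direct summand of a tensor power of $\delta_2$, and the lemma follows.
\end{proof}

\section{Bounds for the $h$-function}\label{sec:h}
In this section $f$ is a nonzero form of degree $d$ in $N\geq1$ variables, and $M_q=M_q(f)$.

\subsection{Definition and an averaging formula}
For an integer $a\geq0$, set
$$h_f(a/q)=q^{-N}\dim_kM_q/T^aM_q.$$
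Replacing $(a,q)$ by $(pa,pq)$ replaces the ideal $(x_1^q,\ldots,x_N^q,f^a)$ by its $p$-th Frobenius power. By the flatness of Frobenius, this multiplies the colength by $p^N$. So the value depends only on $a/q$.

The space $M_q/TM_q$ is spanned by the monomials that are not divisible by the leading monomial of $f$, so $M_q$ has at most $dq^{N-1}$ blocks. Hence $0\leq h_f(\frac{a+1}q)-h_f(\frac aq)\leq\frac dq$, and $h_f$ extends to a continuous increasing function on $[0,\infty)$. The function $w_N$ of \eqref{eq:w} is also continuous and increasing. Both are equal to $1$ on $[1,\infty)$.

\begin{lemma}\label{lem:average}
Let $Y=U_1+\ldots+U_N$, where the $U_i$ are independent and uniform on $[-\frac12,\frac12]$. Then for every integer $a\geq0$,
$$\E\,\nu_{M_q}(Y,a)=q^Nw_N(a/q).$$
\end{lemma}
\begin{proof}
Choose one of the $q^N$ monomials $x^b$ of $M_q$ uniformly at random, independently of the $U_i$. The variables $b_i-\frac{q-1}2-U_i$ are independent and uniform on $[-\frac q2,\frac q2]$. So $\deg x^b-Y$ has the same distribution as $qX_N$. Therefore $\deg x^b\in W(Y,a)$ with probability $w_N(a/q)$.
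\end{proof}

\subsection{The lower bound in fixed characteristic}
\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item $h_f(t)\geq w_N(t)$ for all $t\geq0$.
\item If for every $q$ all centers $c$ of blocks of $M_q$ satisfy $|c|\leq\frac{d-N}2$, then $h_f=w_N$.
\item If $N>d$, then $h_f(t)>w_N(t)$ for some $t\in(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:average},
\begin{equation}\label{eq:defect}
q^N\big(h_f(a/q)-w_N(a/q)\big)=\sum_B\E\big[\dim_kB/T^aB-\nu_B(Y,a)\big],
\end{equation}
where $B$ runs over the blocks of $M_q$.

(1) Each bracket is nonnegative by Lemma \ref{lem:window}(1). Now use continuity.

(2) Almost surely $|Y|<N/2$, and then $|Y-c|<d/2$. So each bracket vanishes by Lemma \ref{lem:window}(2). Again use continuity.

(3) Fix $q$ and let $\zeta=e^{2\pi i/(dq)}$. Up to a shift, the Hilbert series of a free block is $1+z^d+\ldots+z^{d(q-1)}$, which vanishes at $\zeta$. That of $M_q$ is $(1+z+\ldots+z^{q-1})^N$, which does not vanish at $\zeta$, because $\zeta^q\neq1$. So $M_q$ has a block $B$ of length $L<q$.

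Since $N>d$, there is a nonempty open interval of $y$ for which both $y$ and $y+d$ lie in $(-\frac N2,\frac N2)$. On $(-\frac N2,\frac N2)$ the density of $Y$ is positive. By Lemma \ref{lem:window}(3), we therefore have $\nu_B(Y,L)<L$ with positive probability. So \eqref{eq:defect} is positive for $a=L$.
\end{proof}

\begin{example}
Take $d=2$ and $N=q=3$. The numbers of monomials of degree $0,\pm1,\pm2$ are $7,6,3$. The window $W(y,1)$ contains $13$ monomials for $|y|<1$, and $9$ monomials for $1<|y|<\frac32$. Since $\Prob(|Y|>1)=\frac1{24}$, we get $27h_f(\frac13)\geq13>13-\frac4{24}=27w_3(\frac13)$.
\end{example}

\subsection{The upper bound and the limit}
\begin{theorem}\label{thm:upper}
If $f=x_1^d+\ldots+x_N^d$, then $h_f(t)\leq w_N(t+\frac{N+1}p)$ for all $t\geq0$. Consequently $h_f\to w_N$ uniformly as $p\to\infty$.
\end{theorem}
\begin{proof}
Take $q=p$ and $|y|\leq N/2$. We claim that every block $B$ of $M_p=M_p(x^d)^{\otimes N}$ satisfies
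$$\dim_kB/T^aB\leq\nu_B(y,a+N).$$
For free $B$, this follows from Lemma \ref{lem:window}(2). Otherwise the center $c$ of $B$ satisfies $|c|\leq N(d-1)/2$, by Example \ref{ex:blocks}(1) and Lemma \ref{lem:tensor}. Then $|c-y|\leq Nd/2$, so $W(c,a)\subset W(y,a+N)$. The claim follows because $\dim_kB/T^aB=\nu_B(c,a)$ by Lemma \ref{lem:window}(2).

Sum over the blocks and average with $y=Y$. By Lemma \ref{lem:average} we get $h_f(a/p)\leq w_N((a+N)/p)$. Taking $a=\lceil pt\rceil$ proves the bound. The convergence follows from Theorem \ref{thm:lower}(1) and the uniform continuity of $w_N$.
\end{proof}

\section{The inequality of Watanabe and Yoshida}\label{sec:WY}
In this section $d=2$. To include characteristic $2$ we use the split quadrics
$$Q_1=x^2,\qquad Q_2=uv,\qquad Q_{N+2}=uv+Q_N,$$
where $u,v$ are new variables at each step. Put $S'_{p,n,2}=\F_p[[x_0,\ldots,x_n]]/(Q_{n+1})$.

For odd $p$, the form $Q_N$ becomes a sum of $N$ squares after a field extension and a linear change of variables. Neither operation affects the lengths we consider. So for odd $p$ the two forms have the same $h$-function, and $e_{HK}(S'_{p,n,2})=e_{HK}(S_{p,n,2})$.

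\begin{lemma}\label{lem:integral}
For $n\geq2$, we have $e_{HK}(S'_{p,n,2})=2\int_0^1h_{Q_{n-1}}(t)\,dt$.
\end{lemma}
\begin{proof}
For any graded $k$-object $M$, and ignoring the grading,
\begin{equation}\label{eq:cokernel}
(\delta_L\otimes M)/T(\delta_L\otimes M)\cong M[u]/(u^L,u+T)M[u]\cong M/T^LM.
\end{equation}
Apply this to $M_q(Q_{n+1})=M_q(uv)\otimes M_q(Q_{n-1})$. By Example \ref{ex:blocks}(2),
$$l(S'_{p,n,2}/\m^{[q]})=q^{n-1}\Big(h_{Q_{n-1}}(1)+2\sum_{L=1}^{q-1}h_{Q_{n-1}}(L/q)\Big).$$
Divide by $q^n$ and let $q\to\infty$.
\end{proof}

\begin{theorem}\label{thm:A}
For every $n\geq0$ the limit $\lim_{p\to\infty}e_{HK}(S'_{p,n,2})$ exists, and for every prime $p$,
$$e_{HK}(S'_{p,n,2})\geq\lim_{p\to\infty}e_{HK}(S'_{p,n,2}),$$
with equality if and only if $n\leq3$.
\end{theorem}
\begin{proof}
For $n=0$ and $n=1$, the length $l(S'_{p,n,2}/\m^{[q]})$ is $2$ and $2q-1$ respectively. So the multiplicity is $2$ for all $p$.

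Let $n\geq2$ and $N=n-1$. By Lemma \ref{lem:integral} and Theorem \ref{thm:upper}, the limit exists and equals $2\int_0^1w_N(t)\,dt$. Hence
$$e_{HK}(S'_{p,n,2})-\lim_{p\to\infty}e_{HK}(S'_{p,n,2})=2\int_0^1\big(h_{Q_N}(t)-w_N(t)\big)\,dt.$$
The integrand is continuous, and it is nonnegative by Theorem \ref{thm:lower}(1). For $N=1,2$ it is zero, by Example \ref{ex:blocks} and Theorem \ref{thm:lower}(2). For $N\geq3$ it is positive somewhere, by Theorem \ref{thm:lower}(3).
\end{proof}

This completes the proof of Theorem A.

\section{Inequalities in arbitrary degree}\label{sec:degree}
In this section $d\geq2$ is arbitrary and $k=\F_p$. We write $f_N=x_1^d+\ldots+x_N^d$ and $h_N=h_{f_N}$.

We use one standard fact, the Fedder-type formula for splitting numbers (see \cite{EY11}). For $A=\F_p[[x_0,\ldots,x_n]]$ and $0\neq f\in\m$, the free rank of $F^e_*(A/(f))$ is $l(A/(\m^{[q]}:f^{q-1}))$. For a form $f$ this length is $\dim_kT^{q-1}M_q(f)$, which is the number of free blocks of $M_q(f)$.

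\begin{lemma}\label{lem:free}
For a graded $k$-object $M$, the number of free blocks of $\delta_L\otimes M$ is $\dim_kT^{q-L}M$.
\end{lemma}
\begin{proof}
We may assume that $M$ is a block, say of length $L'$. In $k[u,v]/(u^L,v^{L'})$ consider
$$\theta=(u+v)^{q-1}=\sum_{i=0}^{q-1}(-u)^iv^{q-1-i}.$$
We must find the dimension of the ideal $(\theta)$. Since $u+v$ kills $\theta$, this ideal is spanned by the elements $u^j\theta$ for $j\geq0$, and these have distinct degrees. The element $u^j\theta$ is nonzero if and only if some $i$ satisfies $q-L'\leq i\leq L-1-j$. So the dimension is $\max\{0,L+L'-q\}=\dim_kT^{q-L}M$.
\end{proof}

\begin{proposition}\label{prop:general}
For $n\geq1$ and every prime $p$,
\begin{align*}
e_{HK}(S_{p,n,d})&\geq\lim_{p\to\infty}e_{HK}(S_{p,n,d})=d\,w_n(1/d),\\
s(S_{p,n,d})&\leq\lim_{p\to\infty}s(S_{p,n,d})=d\,\big(1-w_n(1-1/d)\big).
\end{align*}
\end{proposition}
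\begin{proof}
We have $M_q(f_{n+1})=M_q(x^d)\otimes M_q(f_n)$. For large $q$, the first factor has $d$ blocks, each of length $q/d+O(1)$. So \eqref{eq:cokernel} and Lemma \ref{lem:free} give
$$e_{HK}(S_{p,n,d})=d\,h_n(1/d),\qquad s(S_{p,n,d})=d\,\big(1-h_n(1-1/d)\big).$$
Now apply Theorems \ref{thm:lower}(1) and \ref{thm:upper}.
\end{proof}

\begin{theorem}\label{thm:C}
For every odd prime $p$ and every $d\geq3$,
$$s(S_{p,d,d})<\lim_{p\to\infty}s(S_{p,d,d})=\frac1{2^{d-1}(d-1)!}.$$
\end{theorem}
\begin{proof}
Write $x_+=\max\{x,0\}$. If $N\leq d$, then $|X_N|\leq d/2$, so $1-w_N(t)=\Prob(|X_N|>dt/2)$. If also $dt\geq N-2$, this is the volume of two corner simplices of the unit cube:
\begin{equation}\label{eq:corner}
1-w_N(t)=\frac2{N!}\Big(\frac{N-dt}2\Big)_+^N.
\end{equation}
The case $N=d$, $t=1-1/d$ and Proposition \ref{prop:general} give the value of the limit.

Next write $M_q(f_{d+1})=M_q(f_2)\otimes M_q(f_{d-1})$, and let $L$ run over the lengths of the blocks of $M_q(f_{d-1})$, with multiplicity. By Lemma \ref{lem:free}, Theorem \ref{thm:lower}(1) and \eqref{eq:corner} with $N=2$, the number of free blocks of $M_q(f_{d+1})$ is
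$$q^2\sum_L\Big(1-h_2\Big(1-\frac Lq\Big)\Big)\leq\frac{q^2d^2}4\sum_L\Big(\frac Lq-1+\frac2d\Big)_+^2=\frac{q^2d^2}2\int_{1-2/d}^1\sum_L\Big(\frac Lq-t\Big)_+dt.$$
The function $q^{2-d}\sum_L(L/q-t)_+$ equals $1-h_{d-1}(t)$ at the nonnegative multiples of $1/q$, and it is linear between them. So it converges uniformly to $1-h_{d-1}$. Dividing by $q^d$ and letting $q\to\infty$, we obtain
\begin{align*}
s(S_{p,d,d})&\leq\frac{d^2}2\int_{1-2/d}^1\big(1-h_{d-1}(t)\big)\,dt\\
&\leq\frac{d^2}2\int_{1-2/d}^1\big(1-w_{d-1}(t)\big)\,dt=\frac1{2^{d-1}(d-1)!},
\end{align*}
where the last equality uses \eqref{eq:corner} with $N=d-1$.

By continuity, the second inequality is strict once $h_{d-1}\neq w_{d-1}$ at one point of the interval. Choose $t=a/q\in(1-\frac2d,1-\frac1d)$ with $a$ odd. Then $m=(d-1)q-da$ is a positive odd integer, and
$$q^{d-1}\big(1-w_{d-1}(t)\big)=\frac{m^{d-1}}{2^{d-2}(d-1)!}$$
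is not an integer. But $q^{d-1}(1-h_{d-1}(t))=\dim_kT^aM_q(f_{d-1})$ is an integer.
\end{proof}

\section{Generating functions of the limits}\label{sec:series}
In this section we evaluate the limits of Proposition \ref{prop:general} by a Fourier expansion. Put $\theta_m=\pi m/d$, and write
$$\lim_{p\to\infty}e_{HK}(S_{p,n,d})=1+c_n^+,\qquad\lim_{p\to\infty}s(S_{p,n,d})=1+c_n^-.$$

\begin{theorem}\label{thm:series}
For $d\geq2$ and $|\alpha|<1$,
$$\sum_{n\geq0}c_n^\pm\alpha^n=\sum_{r=1}^{d-1}(\pm1)^r\sin\theta_r\,\cot\frac{\theta_r-\alpha\sin\theta_r}2.$$
\end{theorem}
\begin{proof}
For $0\leq t\leq1$, the indicator function of $\{x:\operatorname{dist}(x,d\Z)\leq dt/2\}$ has the Fourier series
$$t+2\sum_{m\geq1}\frac{\sin\pi mt}{\pi m}\cos(2\theta_mx).$$
For $n\geq1$, the variable $X_n$ has a bounded density with compact support, so we may take expectations term by term. Since $\E\cos(2\theta_mX_n)=(\sin\theta_m/\theta_m)^n$, this gives
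$$w_n(t)=t+2\sum_{m\geq1}\frac{\sin\pi mt}{\pi m}\Big(\frac{\sin\theta_m}{\theta_m}\Big)^n.$$
By Proposition \ref{prop:general},
$$c_n^\pm=2\sum_{m\geq1}(\pm1)^m\Big(\frac{\sin\theta_m}{\theta_m}\Big)^{n+1}.$$
This also holds for $n=0$. There $c_0^+=d-1$ and $c_0^-=-1$, and one uses $\sum_{m\geq1}\frac{\sin m\theta}m=\frac{\pi-\theta}2$ at $\theta=\frac\pi d$ and $\theta=\pi+\frac\pi d$.

Now sum over $n$. The part with $n\geq1$ converges absolutely, so
$$\sum_{n\geq0}c_n^\pm\alpha^n=2\sum_{m\geq1}\frac{(\pm1)^m\sin\theta_m}{\theta_m-\alpha\sin\theta_m}.$$
The terms with $d\mid m$ vanish. For $1\leq r\leq d-1$, the terms with $m\equiv r$ or $m\equiv-r$ modulo $2d$ add up to
$$2(\pm1)^r\sin\theta_r\sum_{j\in\Z}\frac1{\theta_r-\alpha\sin\theta_r+2\pi j},$$
where the sum is taken symmetrically. The identity $\sum_{j\in\Z}(x+2\pi j)^{-1}=\frac12\cot\frac x2$ finishes the proof.
\end{proof}

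\begin{corollary}\label{cor:B}
\begin{enumerate}
\item \textup{(Gessel-Monsky)} For $d=2$, we have $\sum_nc_n^\pm\alpha^n=\pm(\sec\alpha+\tan\alpha)$.
\item For $d=3$ and $\beta=\sqrt3\,\alpha/2$, we have
$$\sum_nc_n^+\alpha^n=\frac{2\sqrt3\cos\beta}{\sqrt3-2\sin\beta},\qquad\sum_nc_n^-\alpha^n=-\frac{\sqrt3}{\sqrt3-2\sin\beta}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), note that $\cot(\frac\pi4-\frac\alpha2)=\sec\alpha+\tan\alpha$. For (2), put $A=\frac\pi6-\frac\beta2$ and $B=\frac\pi3-\frac\beta2$. The two series are
$$\frac{\sqrt3}2(\cot B\pm\cot A)=\frac{\sqrt3}2\cdot\frac{\sin(A\pm B)}{\sin A\sin B}.$$
Here $\sin(A+B)=\cos\beta$, $\sin(A-B)=-\frac12$, and $\sin A\sin B=\frac14(\sqrt3-2\sin\beta)$.
\end{proof}

\begin{remark}
The identity $1+2\cos2\beta=(\sqrt3-2\sin\beta)(\sqrt3+2\sin\beta)$ converts these formulas into those of \cite[Theorem B]{Men25}, except that the July 2025 version of that paper prints the $F$-signature series with the opposite overall sign. The sign given here agrees with the value $\lim_{p\to\infty}s(S_{p,3,3})=\frac18$ in Theorem C.
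\end{remark}

\end{document}
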